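# The fundamental group of the regular locus of the Hitchin fibration

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a presentation of the fundamental group of the regular locus of the Hitchin base, for every complex simple group. As an application, for $SL(n,\mathbb C)$ we describe the generators and relations in terms of simple closed curves on one spectral curve.

## 1. Introduction

Fix a compact Riemann surface $\Sigma$ of genus $g\ge2$ with canonical bundle $K$. Let $G$ be a complex simple group of rank $r$ whose Weyl group $W$ has degrees $d_1\le\dots<d_r=h$. The Hitchin fibration [Hi] maps the moduli space of $G$-Higgs bundles onto
$$\mathcal A=\bigoplus_{i=1}^rH^0(\Sigma,K^{d_i}).$$
For $SL(n,\mathbb C)$ and $Sp(2n,\mathbb C)$, the regular locus $\mathcal A_{reg}\subset\mathcal A$ is the set of smooth spectral curves. Section 2 gives the definition for all $G$.

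The monodromy of the fibration is a representation of $\pi_1(\mathcal A_{reg})$. For $SL(2,\mathbb C)$, generators of its image were found by Copeland [Co] and Walker [Wa]. Schaposnik [Sc] computed the image modulo 2 and used it to count components of the $SL(2,\mathbb R)$ moduli space. The images for twisted rank 2 systems and for $SL(n,\mathbb C)$ were determined in [BS] and [Ba].

In this paper we determine the group $\pi_1(\mathcal A_{reg})$ itself. This is the problem of Dolgachev and Libgober [DL] on discriminant complements, posed for the Hitchin system. To my knowledge it has been solved only for $r=1$, where the group is a central extension of a subgroup of a surface braid group [DL, Sh]. The closest work in higher rank is Lönne's solution for hypersurfaces in projective space and for Brieskorn–Pham singularities [L1, L2].

We assume throughout that
$$(g-1)(h-1)\ge4.$$
This holds whenever $g\geq3$ and $r\ge2$, and for all $g\geq 2$ when $h\ge5$.

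Fix $b_0\in H^0(\Sigma,K^h)$ with simple zeros, and let $D$ be its set of $N=h(2g-2)$ zeros. An *arc* is an embedded path joining two distinct points of $D$ and otherwise avoiding $D$, taken up to isotopy. Two arcs are *adjacent* if they meet in one endpoint and nowhere else.

In Section 3 we attach to each arc $\eta$ a copy $B_\eta$ of the Artin group of $W$. It comes with its finite set $T_\eta$ of dual generators and its Coxeter element $\delta_\eta$. The half twist $\tau_\eta$ along $\eta$ induces isomorphisms $B_\zeta\to B_{\tau_\eta\zeta}$. An ordered pair $(\eta,\eta')$ of adjacent arcs gives an isomorphism $B_\eta\to B_{\eta'}$, written $t\mapsto t'$.

We study collisions of two and three zeros in Section 4, and the monodromy action on arcs in Section 5. In Section 6 we combine these to prove the main result.

**Theorem 1.** *The group $\pi_1(\mathcal A_{reg},b_0)$ is the quotient of the free product of the groups $B_\eta$ by the following relations.*

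- **(R1)** *If $\eta$ and $\zeta$ are disjoint, then $B_\eta$ commutes with $B_\zeta$.*
- **(R2)** *If $\eta$ and $\eta'$ are adjacent and $s,t\in T_\eta$, then*
$$t\,t'\,t=t'\,t\,t',\qquad\text{and}\qquad s\,t'=t's\ \text{ whenever }st\preccurlyeq\delta_\eta .$$
- **(R3)** *For all arcs $\eta,\zeta$ and all $t\in T_\zeta$, one has $\delta_\eta\,t\,\delta_\eta^{-1}=\tau_\eta(t)$.*

Here $st\preccurlyeq\delta$ means that $\delta=stw$, with $w$ a product of $r-2$ dual generators.

For $SL(n,\mathbb C)$, let $S$ be the spectral curve $y^n+b_0=0$. An arc $\eta$ has $n$ cyclically ordered lifts to $S$. The $i$th and $j$th lifts form a simple closed curve $c^\eta_{ij}$. In Section 7 we deduce the following.

**Corollary 2.** *For $G=SL(n,\mathbb C)$, the group $\pi_1(\mathcal A_{reg})$ has one generator $x^\eta_{ij}=x^\eta_{ji}$ for each curve $c_{ij}^\eta$, and the following defining relations.*

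1. *Over a single arc, $x_{ij}x_{jk}=x_{jk}x_{ki}$ for $i,j,k$ in cyclic order, and $x_{ij}x_{kl}=x_{kl}x_{ij}$ for $i,j,k,l$ in cyclic order.*
2. *Over disjoint or adjacent arcs, two generators satisfy the braid relation if their curves cross, and commute otherwise.*
3. *Conjugation by $x^\eta_{12}x^\eta_{23}\cdots x^\eta_{n-1,n}$ permutes the generators as the lift of $\tau_\eta$ permutes the curves.*

The idea of perturbing cyclic spectral curves is due to Baraglia [Ba], who used it to find vanishing cycles. Here we use a Lefschetz theorem for non-generic linear subspaces to show that a neighbourhood of the cyclic curves carries all the relations as well.

Our presentation is infinite, since it uses every arc. We do not treat the pairs $(g,h)$ excluded above, nor the smaller open set of smooth cameral covers.

Loops are composed like maps, so $\alpha\beta$ traverses $\beta$ first. Meridians and half twists are counterclockwise.

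## 2. The regular locus and the cyclic locus

Let $V=\mathfrak t/W\cong\mathbb C^r$, with coordinates $u_i$ of weights $d_i$. Write $\Delta\subset V$ for the discriminant, and put $e=(0,\dots,0,1)$.

There is a quasi-homogeneous simple singularity $f(x)$, invariant under a finite linear group $\Gamma$, whose $\Gamma$-invariant miniversal unfolding
$$F(x,u)=f(x)+\sum_iu_im_i(x),\qquad m_r=1,$$
has base $V$ and discriminant $\Delta$ [Ar, S1, S2]. The group $\Gamma$ is trivial in types $A$, $D$, $E$. For $SL(n,\mathbb C)$ one has $F=y^n+u_1y^{n-2}+\dots+u_{n-1}$. All unfoldings below are $\Gamma$-invariant, and versality refers to such unfoldings.

**Definition 2.1.** A point $a\in\mathcal A$ lies in $\mathcal A_{reg}$ if, for every local coordinate $z$ on $\Sigma$ and every local frame of $K$, the hypersurface $F(x,a(z))=0$ is non-singular.

The condition is independent of the frame, by quasi-homogeneity. It says that the Calabi–Yau threefold attached to $a$ is smooth (see [DDP, Be]). In types $A$ and $C$ it says that the spectral curve is smooth. The set $\mathcal A_{reg}$ is Zariski open and is preserved by the weighted $\mathbb C^*$-action.

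We call $H^0(K^h)\subset\mathcal A$ the *cyclic locus*. There the equation is $f(x)+b(z)=0$. So the cyclic locus meets $\mathcal A_{reg}$ in the set $P$ of differentials with simple zeros.

**Definition 2.2.** Let $Z=P\cup Z_1\cup Z_2$, where $Z_1$ consists of the differentials with one double zero, and $Z_2$ of those with two double zeros or one triple zero. All other zeros are required to be simple. When $g=2$, we omit from $Z_2$ the differentials whose two double zeros are conjugate or whose triple zero is a Weierstrass point.

Since $N\ge2g+6$, every effective divisor of degree at most 6 imposes independent conditions on $K^h$. Hence the complement of $Z$ in the cyclic locus has codimension at least 3. The last clause of the definition ensures that, for $b\in Z_2$, every $K^{d_i}$ separates the two double zeros, or separates tangent vectors at the triple zero.

Choose a general three-dimensional subspace $\Lambda\subset H^0(K^h)$. Its unit sphere $S^5$ lies in $Z$, and we may suppose that $b_0\in S^5$. By Zariski's theorem, $\pi_1(S^5\cap P)\to\pi_1(P)$ is surjective.

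**Proposition 3.** *The sphere $S^5$ has arbitrarily small neighbourhoods $\Omega$ in $\mathcal A$ such that $\Omega\cap\mathcal A_{reg}$ is connected and $\pi_1(\Omega\cap\mathcal A_{reg})\to\pi_1(\mathcal A_{reg})$ is an isomorphism.*

*Proof.* We use the following case of the theorem of Goresky and MacPherson [GM, Part II, §1.2]. Let $X$ be a smooth connected variety of dimension $m$, and let $p:X\to\mathbb P^{m-1}$ have one-dimensional fibres. Let $H$ be *any* linear subspace, and $H_\epsilon$ its $\epsilon$-neighbourhood. For small $\epsilon$, the map $\pi_i(p^{-1}H_\epsilon)\to\pi_i(X)$ is bijective for $i<\dim H$.

Choose homogeneous coordinates on $\mathcal A$ for which $\Lambda$ is a coordinate subspace. Raising them to powers of equal weight gives a map $p:\mathcal A_{reg}\to\mathbb P^{m-1}$ whose fibres are finite unions of $\mathbb C^*$-orbits. Let $H$ be the plane corresponding to $\Lambda$.

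The action of $\mathbb R_{>0}$ retracts $p^{-1}H_\epsilon$ onto its intersection with a thin shell around the unit sphere of $\mathcal A$. These intersections are the required sets $\Omega\cap\mathcal A_{reg}$. ∎

## 3. The groups attached to arcs

Put $B=\pi_1(V\setminus\Delta,e)$, and let $\delta$ be the loop $\theta\mapsto \exp(i\theta)\,e$. The reduced equation of $\Delta$ is monic of degree $r$ in $u_r$. Thus
$$LL(u)=\{w\in\mathbb C:u+we\in\Delta\}$$
is a set of $r$ points, counted with multiplicity.

Consider the *wall*
$$R=\{u:LL(u)\text{ meets }\mathbb R_{\ge0}\}.$$
Translation by positive multiples of $e$ preserves $V\setminus R$. It moves any compact set into an arbitrarily narrow weighted cone about $\mathbb R_{>0}e$. Hence $V\setminus R$ is simply connected.

Consequently a generic point of $R$ determines an element of $B$. It is represented by any loop which meets $R$ only at that point, in such a way that a point of $LL(u)$ crosses $\mathbb R_{>0}$ upwards. We call this element the *label* of the crossing, and we write $T$ for the set of labels.

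Suppose the points of $LL(u)$ have distinct imaginary parts. Translating each of them to $\mathbb R_{>0}$ gives it a label. If the labels are $t_1,\dots,t_r$ from top to bottom, then $\delta=t_r\cdots t_1$. We need the following results of Looijenga [Lo] and Bessis ([B1], [B2, §§5–8]).

**Theorem 4.**

1. *The map $LL:V\to\operatorname{Sym}^r\mathbb C$ is finite, and is a covering over the configurations of distinct points.*
2. *The set $T$ maps bijectively to the reflections of $W$. If $st\preccurlyeq\delta$, then $t^{-1}st$ and $sts^{-1}$ lie in $T$, and the relations $st=t\,(t^{-1}st)$ present $B$ on the generators $T$.*
3. *Every factorisation of $\delta$ into $r$ elements of $T$ is the sequence of labels of some $u$.*

By (2), $st\preccurlyeq\delta$ holds exactly when $s$ occurs to the left of $t$ in such a factorisation.

For $v\in\mathbb C^*$, put $B(v)=\pi_1(V\setminus\Delta,ve)$. Weighted multiplication by an $h$th root of $v$ transports $T$ and $\delta$ to $B(v)$. The result does not depend on the root, because the $h$th roots of unity preserve $R$ and fix the line $\mathbb Ce$ pointwise.

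For $b\in P$, the groups $B(b(p))$ therefore form a local system on the complement of the zeros of $b$, with a distinguished subset $T$ and element $\delta$. This local system is associated to the cyclic cover $y^h=b$.

**Definition 3.1.** For an arc $\eta$, let $B_\eta$ be the group of sections of the local system of $b_0$ over the interior of $\eta$. For adjacent arcs $\eta,\eta'$, let $t\mapsto t'$ be parallel transport from $\eta$ to $\eta'$, counterclockwise around their common endpoint.

The space of representatives of an arc is contractible, so $B_\eta$ is well defined. The half twist $\tau_\eta$ has a unique lift to the cyclic cover which is the identity outside a disc around $\eta$. This lift gives the isomorphisms used in (R3).

## 4. Collisions of zeros

For $b\in Z$, let $L_b$ be the local fundamental group of $\mathcal A_{reg}$ at $b$. The model for a double zero is $F(x,u)+z^2$, whose regular parameters form the space $U_2=V\setminus\Delta$. The model for a triple zero is $F(x,u)+\lambda z+z^3$, whose regular parameters form
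$$U_3=\{(u,\lambda):u\pm\mu e\notin\Delta\}.$$
Here $\pm\mu$ are the critical values of $z^3+\lambda z$, so $\mu^2=-4\lambda^3/27$.

Fix a small $\lambda_0>0$, and take $\mu\in i\mathbb R_{>0}$. Let $Y$ be the fibre of $U_3$ over $\lambda_0$, with base point $e$. Define $j_\pm:B\to\pi_1(Y)$ as follows: shrink a loop by the weighted action, translate it by $\mp\mu e$, and join it to $e$ by a straight segment. We write $t^\pm=j_\pm(t)$.

**Proposition 5.** *The group $\pi_1(U_3)$ is the quotient of $B*B$ by the relations*
$$s^-t^+=t^+s^-\quad(st\preccurlyeq\delta),\qquad t^-t^+t^-=t^+t^-t^+\quad(t\in T).$$

*Proof.* Consider the walls $R^\pm=\{u:LL(u)\text{ meets }\pm\mu+\mathbb R_{\ge0}\}$. As before, the complement of their union is simply connected. So each generic crossing gives an element of $\pi_1(Y)$.

We claim that a crossing of $R^+$ with label $t$ gives $t^+$. By Theorem 4(1), we may slide the other points of $LL(u)$ horizontally into the left half-plane. Then we shrink $u+\mu e$ towards $0$ by the weighted action. This deformation stays in the generic part of $R^+$ and avoids $R^-$. It ends at a crossing which represents $t^+$ by definition. The same argument applies to $R^-$. In particular, the elements $t^\pm$ generate $\pi_1(Y)$.

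A generic homotopy of loops meets the strata of real codimension two transversally, so these strata give all the relations. A stratum lying on only one wall gives a relation which holds in the corresponding copy of $B$.

At a generic point of $R^+\cap R^-$, one point of $LL(u)$ lies on each ray. Let the upper point have label $t$ and the lower point have label $s$. Then $st\preccurlyeq\delta$, and the relation is $s^-t^+=t^+s^-$. By Theorem 4(1) and (3), every such pair occurs. Thus $\pi_1(Y)$ is $B*B$ modulo the commutation relations.

Now let $\lambda$ vary. The weighted action makes $U_3$ a fibre bundle over $\lambda\ne0$. The loop $(e,\exp(i\theta)\lambda_0)$ is a meridian of the irreducible divisor $\lambda=0$. Hence $\pi_1(U_3)$ is the quotient of $\pi_1(Y)$ by the relations $M(t^\pm)=t^\pm$, where $M$ is the monodromy along this loop.

To compute $M$, choose a generic $u_t\in\Delta$ for which the point $0\in LL(u_t)$ has label $t$. Take a small disc around $u_t$ in $u_t+\mathbb Ce$, and join its boundary to $e$ outside $R$. If $\lambda_0$ is small enough, the disc meets the discriminant only at $u_t\mp\mu e$, and the two standard loops around these points are $t^\pm$.

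When $\lambda$ turns once, $\mu$ turns through $3\pi$. So $M$ acts on $t^+,t^-$ as the cube of the half twist of the punctured disc. The resulting relations are equivalent to the braid relation. ∎

In type $A$, a presentation of the local group of $y^n+z^3$ was given by Lönne [L2]. The next proposition shows that our models compute the local groups.

**Proposition 6.** *Small copies of loops in the models give the following isomorphisms.*

1. *If $b\in Z_1$, then $L_b\cong B_\eta$, where $\eta$ is the short arc of a nearby differential. The isomorphism varies continuously with $b$, and $\delta_\eta$ is the meridian of $Z_1$ in $P$.*
2. *If $b$ has two double zeros, then $L_b\cong B_\eta\times B_\zeta$ for the two short arcs $\eta,\zeta$.*
3. *If $b$ has a triple zero, then $L_b$ is $B_\eta*B_{\eta'}$ modulo (R2), for a pair of short adjacent arcs $(\eta,\eta')$.*

*In (2) and (3), the maps from the two factors are those given by (1) at nearby points of $Z_1$.*

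*Proof.* Near a zero of order $m$, choose $z$ and a frame with $b=z^m$. A miniversal unfolding of $f+z^m$ is $F(x,u)+z^2$ for $m=2$, and $F(x,u+u'z)+z^3$ for $m=3$.

By Definition 2.2, there are sections of each $K^{d_i}$ with any prescribed $(m-2)$-jets at the multiple zeros. Therefore $\mathcal A$ is a versal unfolding of these singularities, simultaneously if there are two. Near $b$ it is the product of a smooth factor and a miniversal linear slice spanned by such sections.

Rescale $x$, $z$ and the parameters of the slice by their weights. This gives a family of unfoldings $F_\sigma$ of the same function, holomorphic in the scaling parameter $\sigma$, with $F_0$ the miniversal unfolding above. By versality, $F_\sigma$ is induced from $F_0$ by a family of maps $\kappa_\sigma$ with $\kappa_0=\mathrm{id}$ and $\kappa_\sigma(0)=0$. For small $\sigma$, these maps identify the discriminants and carry any fixed loop to a homotopic one. So $L_b$ is the local group of $F_0$.

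This proves (2) and the isomorphism in (1). The small copy of a loop depends continuously on $b$ and on the sections, and the possible choices of sections form an affine space. This gives the continuity in (1).

For (3), we show that the subspace $V\times\mathbb C$ given by $u'=\lambda e$ has the same local group as the whole miniversal base. The discriminant has degree $2r$ in $u_r$, and its roots are distinct at a general point of this subspace. Choose a general plane in the subspace containing $e$. By the Zariski–van Kampen theorem, a general small translate of this plane in the miniversal base computes the local group.

We claim that a general translate inside $V\times\mathbb C$ does so too. Outside a subset of codimension 3, a point of the discriminant in $V\times\mathbb C$ is of one of three kinds:

- $\lambda\neq0$, and exactly one of the points $u\pm\mu e$ lies in $\Delta$;
- $\lambda\ne0$, and both $u\pm\mu e$ are generic points of $\Delta$;
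- $\lambda=0$, and $u$ is a generic point of $\Delta$.

In the first case, $u$ unfolds the singularities versally, by openness of versality. In the other two cases, $(u_r,\lambda)$ does so. A general translate inside $V\times\mathbb C$ therefore cuts the discriminant in a curve which is equisingular with the curves cut by all nearby translates. This proves the claim.

The resulting isomorphism factors through $\pi_1(U_3)$. The map from the plane to $\pi_1(U_3)$ is surjective, since a general line parallel to $e$ generates $\pi_1(U_3)$. Hence $L_b\cong\pi_1(U_3)$.

It remains to identify the two factors. The maps $j_\pm$ are the small copies at the two double zeros which occur in the family $z^3+\lambda_0z+u_r$. By continuity in $\sigma$, they become the maps in (1).

The corresponding arcs $\eta_\pm$ of $z^3+\lambda_0z+1$ lie over the segments $[0,1\pm\mu]$. They are adjacent, and a small counterclockwise turn at their common endpoint takes $\eta_-$ to $\eta_+$. Along both arcs and along this turn, the polynomial takes values in the right half-plane. So $t\mapsto t'$ sends $t^-$ to $t^+$. Proposition 5 now gives (3), with $(\eta,\eta')=(\eta_-,\eta_+)$. ∎

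## 5. The monodromy action on arcs

Put $\Pi=\pi_1(P,b_0)$. Let $\mathrm{Br}$ be the braid group of $N$ points on $\Sigma$, and let $\mathrm{Br}^0$ be the kernel of the homomorphism $\mathrm{Br}\to H_1(\Sigma,\mathbb Z)$ induced by the Abel–Jacobi map.

**Theorem 7** ([DL, Sh]). *Let $L$ be a line bundle of degree $N\ge2g+5$. The fundamental group of the set of reduced divisors in $|L|$ maps isomorphically onto $\mathrm{Br}^0$.*

Shimada assumes that a general plane section of the dual variety has only nodes and cusps, which is automatic in this range of degrees. Thus $\Pi\to\mathrm{Br}^0$ is surjective, and its kernel is generated by the central loop $\exp(i\theta)b_0$.

The group $\Pi$ acts by parallel transport on the arcs and on the groups $B_\eta$.

**Lemma 8.** *The group $\Pi$ acts transitively on arcs, on ordered pairs of disjoint arcs, and on ordered pairs of adjacent arcs.*

*Proof.* The group $\mathrm{Br}$ acts transitively on each of these sets. Each stabiliser surjects onto $H_1(\Sigma,\mathbb Z)$, since a point of $D$ which is not on the arcs can be pushed along any loop avoiding them. So $\mathrm{Br}^0$ acts transitively as well. ∎

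Let $E\subset P$ be a punctured tubular neighbourhood of $Z_1$. It is connected. A *vanishing path* is a path in $P$ from $b_0$ to $E$. Transporting the short arc back along the path gives an arc $\eta$. Proposition 6(1) then gives a homomorphism
$$\phi_\eta:B_\eta\longrightarrow\pi_1(\mathcal A_{reg},b_0).$$
The element $\phi_\eta(\delta_\eta)$ is the meridian of the path, and this meridian acts on the groups $B_\zeta$ by $\tau_\eta$.

**Proposition 9.** *Every arc comes from a vanishing path, and $\phi_\eta$ does not depend on the path. For $w\in\Pi$ and $t\in B_\eta$, one has $w\,\phi_\eta(t)\,w^{-1}=\phi_{w\eta}(w(t))$.*

*Proof.* Existence follows from Lemma 8, and the formula follows from independence of the path. By Proposition 6(1), $\phi_\eta$ is unchanged by homotopies of the path during which its endpoint stays in $E$. It is therefore enough to show that the stabiliser of $\eta$ in $\Pi$ is the image of $\pi_1(E)$. This image contains the central loop and the meridian.

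Let $C$ be the space of divisors $2p+D'$ of degree $N$, with $D'$ reduced and not containing $p$. Let $C_0$ be the fibre of $\alpha:C\to\operatorname{Pic}^N\Sigma$ over $K^h$. Given a braid which preserves $\eta$, shrinking the moving arc deforms it into a punctured tubular neighbourhood of $C$. So we must show that $\pi_1(C_0)$ surjects onto $\ker\alpha_*$.

The map $C_0\to\Sigma$ given by $p$ is a surjective submersion with connected fibres, and so is surjective on fundamental groups. Since $C\to\Sigma$ is a fibre bundle, we may restrict to loops in one fibre $C_p$.

This fibre is the complement of a divisor in the projective bundle $\operatorname{Sym}^{N-2}\Sigma\to\operatorname{Pic}^{N-2}\Sigma$. By Nori's lemma [No, Lemma 1.5(C)], the kernel of $\pi_1(C_p)\to\pi_1(\operatorname{Pic}^{N-2}\Sigma)$ is the image of the fundamental group of a *general* fibre.

Choose a general pencil in the very ample system $|K^h(-2p)|$. It meets the removed divisor transversally. Hence it deforms, with the same number of punctures, into a nearby general fibre, whose fundamental group it generates by Zariski's theorem. So the fibre over $K^h(-2p)$ also surjects onto the kernel. ∎

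## 6. The fundamental group of $\mathcal A_{reg}$

**Definition 6.1.** Let $\mathcal G$ be the quotient of the free product of the groups $B_\eta$ by (R1), (R2) and (R3).

**Proposition 10.** *The maps $\phi_\eta$ define a surjective homomorphism $\phi:\mathcal G\to\pi_1(\mathcal A_{reg})$.*

*Proof.* Relation (R3) holds by Proposition 9. Relations (R1) and (R2) hold for one pair of arcs each by Proposition 6, and then for all pairs by Lemma 8 and Proposition 9.

Let $H$ be the image of $\phi$, and consider the covering of $\mathcal A_{reg}$ corresponding to $H$. The group $\Pi$ is generated by meridians, so its image lies in $H$. The covering therefore has a section over $P$ through its base point.

For $b\in Z$, transport $L_b$ to $b_0$ along any path in $P$. By Proposition 6, its image lies in $H$. Hence the section extends uniquely to a neighbourhood of $b$ in $\mathcal A$, with the discriminant removed.

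These extensions glue over $\Omega\cap\mathcal A_{reg}$ for some neighbourhood $\Omega$ of the compact set $S^5$. So $H$ contains the image of $\pi_1(\Omega\cap\mathcal A_{reg})$, which is the whole group by Proposition 3. ∎

We construct an inverse to $\phi$, beginning on the cyclic locus.

**Proposition 11.** *There is a homomorphism $\psi:\Pi\to\mathcal G$ which sends the meridian of a vanishing path with arc $\eta$ to $\delta_\eta$. It satisfies*
$$\psi(w)\,t\,\psi(w)^{-1}=w(t)\qquad(w\in\Pi,\ t\in B_\zeta).\tag{1}$$

*Proof.* The set $P$ is the complement of a hypersurface in a vector space. By the Zariski–van Kampen theorem, $\Pi$ is generated by meridians $\gamma_1,\dots,\gamma_k$, with defining relations of the form $\gamma_i=w\gamma_jw^{-1}$.

Let $\eta_i$ be the arc of $\gamma_i$, and define $\psi$ on the free group by $\gamma_i\mapsto\delta_{\eta_i}$. Equation (1) holds for every word $w$, by (R3).

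If $\gamma_i=w\gamma_jw^{-1}$ in $\Pi$, then the half twists along $\eta_i$ and $w\eta_j$ are equal, and so $\eta_i=w\eta_j$. By (1), $\psi(w)\delta_{\eta_j}\psi(w)^{-1}=\delta_{\eta_i}$. Hence $\psi$ descends to $\Pi$. Every meridian is conjugate to some $\gamma_j$, so (1) also gives the stated value on all meridians. ∎

We can now prove the main theorem.

**Theorem 1.** *The homomorphism $\phi:\mathcal G\to\pi_1(\mathcal A_{reg},b_0)$ is an isomorphism.*

*Proof.* Let $\mathcal Y\to P$ be the principal $\mathcal G$-covering defined by $\psi$. An *extension at* $b\in Z$ is a principal $\mathcal G$-covering of $\Omega\cap\mathcal A_{reg}$, for a neighbourhood $\Omega$ of $b$ in $\mathcal A$, together with an identification with $\mathcal Y$ over $\Omega\cap P$.

For a small ball $\Omega$, the set $\Omega\cap\mathcal A_{reg}$ is connected and meets $P$. So there is at most one isomorphism between two germs of extensions, and their isomorphism classes form a sheaf of sets on $Z$. After choosing a path in $P$ from $b_0$ to a point near $b$, a germ at $b$ is the same as a homomorphism $L_b\to\mathcal G$ which agrees with $\psi$ on the local fundamental group of $P$.

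We construct a global section of this sheaf. At a point of $P$ there is only one germ.

At $b\in Z_1$, a vanishing path identifies $L_b$ with some $B_\eta$, and we take the natural map $B_\eta\to\mathcal G$. It agrees with $\psi$ on the meridian. Changing the path by $w\in\Pi$ replaces $t$ by $w(t)$. By (1), this is conjugation by $\psi(w)$, which is exactly the change in the trivialisation of $\mathcal Y$. Thus the germ does not depend on the path. By Proposition 6(1), these germs form a section over $P\cup Z_1$.

At $b\in Z_2$, Proposition 6 presents $L_b$ in terms of two arcs, with relations (R1) or (R2). The natural maps from their two groups therefore define a homomorphism $L_b\to\mathcal G$. It agrees with $\psi$ on the two meridians, which generate the local fundamental group of $P$.

Near $b$, the set $Z_1$ has two components in the case of two double zeros, and one in the case of a triple zero. Each component is reached by the vanishing path of one of the two arcs. By the last assertion of Proposition 6, the new extension agrees with the previous section at one point of each component. The sheaf is locally constant along $Z_1$, so they agree along the whole component.

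Since $L_b$ is generated by the groups of the two arcs, this agreement determines the germ at $b$ uniquely. We have thus obtained a section over $Z$.

Cover $S^5$ by finitely many balls which carry representatives of this section. They are uniquely isomorphic near the points of $S^5$ in the overlaps. After shrinking, they glue to a principal $\mathcal G$-covering of $\Omega\cap\mathcal A_{reg}$, with $\Omega$ as in Proposition 3. Its monodromy is a homomorphism
$$\Psi:\pi_1(\mathcal A_{reg})\cong\pi_1(\Omega\cap\mathcal A_{reg})\longrightarrow\mathcal G.$$

Since $\pi_1(S^5\cap P)$ surjects onto $\Pi$, the map $\Psi$ agrees with $\psi$ on $\Pi$. If $\eta$ comes from a vanishing path in $S^5$, then $\Psi\phi$ is the identity on the image of $B_\eta$, by construction. By Lemma 8, Proposition 9 and (1), the same holds for every arc.

Hence $\Psi\phi$ is the identity of $\mathcal G$, and $\phi$ is injective. It is surjective by Proposition 10. ∎

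## 7. Curves on the spectral curve

For $SL(n,\mathbb C)$, the group $B$ is the braid group of the $n$ roots of $y^n+1$. The set $T$ consists of the half twists $x_{ij}$ along the chords of this regular polygon, and $\delta=x_{12}x_{23}\cdots x_{n-1,n}$. The presentation in Theorem 4 is that of Birman, Ko and Lee [BKL]. Over an arc $\eta$, the roots are the lifts of $\eta$ to $S$, so $T_\eta$ is the set of curves $c^\eta_{ij}$.

*Proof of Corollary 2.* Relations (1) present $B_\eta$, and relations (3) are (R3). For disjoint arcs, (2) is (R1). It remains to compare (2) with (R2).

Let $\eta,\eta'$ be adjacent. Their lifts leave the ramification point over the common endpoint in the cyclic order $1,1',2,2',\dots,n,n'$. The condition $st\preccurlyeq\delta$ holds exactly in two cases:

- $s$ and $t$ are disjoint chords;
- $(s,t)=(x_{ij},x_{jk})$, with $i,j,k$ in cyclic order.

These are precisely the cases in which the curves of $s$ and $t'$ do not cross. So the commutation relations agree.

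The curves of $t$ and $t'$ cross, so (2) implies (R2). Conversely, suppose that the curves of $s$ and $t'$ cross. The chord of $t'$ divides the unprimed indices into two intervals, and each of $s$ and $t$ has one end in each interval.

The generators with both ends in one interval commute with $t'$. By (1), conjugation by $x_{ik}^{\pm1}$, with a suitable sign, takes $x_{ij}$ to $x_{kj}$. Hence $s$ is conjugate to $t$ by an element which commutes with $t'$. The braid relation between $s$ and $t'$ therefore follows from (R2). ∎

We finish with two consequences which hold for every $G$.

**Corollary 12.** *The group $\pi_1(\mathcal A_{reg})$ depends only on $g$ and $W$. If the half twists along a set of arcs generate $\mathrm{Br}^0$, then the groups $B_\eta$ of those arcs generate $\pi_1(\mathcal A_{reg})$.*

*Proof.* The presentation depends only on $W$, on the pair $(\Sigma,D)$, and on the class of the cyclic cover in $H^1(\Sigma\setminus D,\mathbb Z_h)$. This class has residue 1 at each point of $D$. Any two such classes differ by an element of $H^1(\Sigma,\mathbb Z_h)$, and so are related by pushing one point of $D$ along a loop. This proves the first assertion. The second follows from Lemma 8 and (R3). ∎

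**Remark 13.** For $SL(2,\mathbb C)$ there is one generator for each arc. The generators on the edges of Copeland's graph act on the points of order two of the Prym variety by the transvections studied in [Sc]. For $SL(n,\mathbb C)$, the generator $x^\eta_{ij}$ acts on $S$ by the Dehn twist along $c^\eta_{ij}$.
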